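\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theor}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{exa}[lemma]{Example}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\newcommand{\p}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cl}{{\mathcal L}}

\begin{document}

\title[Base locus of linear systems on blowings-up of $\p^n$]{Base locus of linear systems on the blowing-up of $\p^n$ along any number of general points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Base locus, fat points, Cremona transformations, determinantal hypersurfaces}
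\subjclass{14C20}

\begin{abstract}
Let $\cl$ be a complete linear system of degree $d$ and multiplicities $m_1,\ldots,m_r$, without fixed components, on the blowing-up of $\p^n$ along $r$ very general points. For all $n$ and $r$ we find the base points of $\cl$ when $\sum m_i\leq (n+1)d-2$. They fill the Cremona transforms of linear subspaces that satisfy an explicit numerical condition. The bound is sharp for every $n$.
\end{abstract}
\maketitle

\section{Introduction}

The ground field is $\C$ throughout.

Let $X$ be the blowing-up of $\p^n$ along $r$ very general points. The hypersurfaces of degree $d$ with multiplicity at least $m_i$ at the $i$-th point give a complete linear system $\cl$ on $X$. We look for its set of base points $\Bs(\cl)$. The answer depends on the number
$$\lambda=(n+1)d-m_1-\cdots-m_r .$$

For $n=2$ this is the anticanonical degree. Harbourne~\cite{Ha} showed, for points on a cubic, that a nef system with $\lambda\geq2$ has no base points.

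For $n=3$ and $r\leq 8$ the problem was solved by De Volder and Laface~\cite{DL1}. If $\cl$ has no fixed components and $\lambda\geq2$, its base locus consists of the $(-1)$-curves that it meets negatively. In~\cite{DL2} they characterized base point freeness for any number of points on an elliptic quartic.

For arbitrary $n$, several kinds of subvarieties are known to occur in base loci: linear spans of the points~\cite{DP}, their joins with secant varieties of rational normal curves~\cite{BDP}, and Cremona transforms of these~\cite{BDPS}. They account for the \emph{stable} base loci when $X$ is a Mori dream space. The same is conjectured in~\cite[Conjecture~7.7]{BDPS} for $(n,r)=(3,8)$ and $(5,9)$. The base locus of $\cl$ itself can be larger, as happens for the anticanonical system when $(n,r)=(4,8)$ (see~\cite{CCF}, \cite{Xi}).

We prove, for all $n$ and $r$, that a system without fixed components and with $\lambda\geq2$ has no base points besides those on the expected Cremona transforms of linear spans. For a system in standard form these transforms are the joins above. For $n=3$ we also obtain the multiplicities, so that the case $\lambda\geq2$ of~\cite{DL1} holds for every $r$. The statement fails for $\lambda=1$ in every dimension, and we do not determine the additional base points that occur when $\lambda\leq1$.

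The proof studies first order deformations of the determinantal members of $\cl$, in the spirit of Schofield's work on general representations of quivers~\cite{Sc}. Such members are obtained from the solution of the additive Deligne--Simpson problem by Kostov and Crawley-Boevey~\cite{CB}. For surfaces, a link between problems of this kind and linear systems appears in~\cite{Ra}. The functor of section~\ref{diag} is modelled on reflection functors and middle convolution (see~\cite[\S4]{CB}).

Sections~\ref{prel} to~\ref{matr} set up the tools. Section~\ref{results} states the theorems, and each of the remaining sections proves one of them.

\section{Preliminaries}\label{prel}

Let $n\geq2$ and $r\geq n+1$; zero multiplicities are allowed. Let $p_1,\ldots,p_r$ be very general vectors of $V=\C^{n+1}$, and let $X$ be the blowing-up of $\p^n$ along the points $P_i=[p_i]$. We write $H$ for the hyperplane class, $E_i$ for the exceptional divisors, and
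$$\cl=\cl_n(d;m_1,\ldots,m_r)=|dH-\textstyle\sum m_iE_i| .$$
Exponents denote repeated multiplicities. We put
$$b_i=d-m_i,\qquad b_I=\textstyle\sum_{i\in I}b_i ,$$
and use the same convention for other sums over a set of indices. The letter $T$ always denotes a set of $n+1$ indices, and $T'$ its complement.

The system $\cl$ is in \emph{standard form} if $d\geq m_1\geq\cdots\geq m_r\geq0$ and $(n-1)d\geq m_1+\cdots+m_{n+1}$. Then $b_T\geq 2d$ for all $T$.

\section{Cremona transformations}

Take $(p_i)_{i\in T}$ as a basis and write $p_j=\sum_{i\in T}p_{ji}p_i$ for $j\in T'$. Put $\tilde p_i=p_i$ and $\tilde p_j=\sum_{i\in T} p_{ji}^{-1}p_i$. These vectors are again very general. Inverting the coordinates gives a map $\Cr_T:X\dashrightarrow\tilde X$ to the corresponding blowing-up, which is an isomorphism in codimension one. It adds $b_T-2d$ to $d$ and to the $m_i$ with $i\in T$, so it preserves $\lambda$ (see~\cite{Do}, \cite{Mu}). A \emph{Cremona transformation} is a composite of such maps and of renumberings.

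We call $\cl$ \emph{admissible} if $\lambda\geq2$ and some Cremona transform of $\cl$ is in standard form. A \emph{multiple pencil} is a Cremona transform of $\cl_n(k;k^{n-1})$ with $k\geq2$.

If $\lambda\geq0$, put $s=r+\lambda$, $m_{r+1}=\cdots=m_s=1$ and $\hat D=dH-\sum_{i=1}^sm_iE_i$. The classes $\alpha_0=H-E_1-\cdots-E_{n+1}$ and $\alpha_j=E_j-E_{j+1}$ are the simple roots of a Kac--Moody root system. Its graph is the chain $\alpha_1,\ldots,\alpha_{s-1}$ with $\alpha_0$ attached to $\alpha_{n+1}$, and its Weyl group acts by Cremona transformations~\cite{Do}. We have
\begin{equation}\label{root}
\hat D=d\alpha_0+\sum_{j\leq n+1}(b_1+\cdots+b_j)\alpha_j+\sum_{j>n+1}(m_{j+1}+\cdots+m_s)\alpha_j .
\end{equation}

\begin{lemma}\label{isroot}
If $\cl$ is admissible and not a multiple pencil, then $\hat D$ is a positive root, $d\geq1$, and $0\leq m_i\leq d$ for all $i$.
\end{lemma}

\begin{proof}
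We first show, by induction on $\lambda\geq0$, that $\hat D$ is a root when $\cl$ is in standard form, $d\geq1$, and $\cl\neq\cl_n(k;k^{n-1})$ for $k\geq2$. If $\lambda=0$, then $\hat D$ lies in the fundamental region by~\eqref{root}.

If $\lambda>0$, impose one more simple point and reorder. This only permutes $\hat D$. The new system satisfies the hypotheses unless $m_{n+1}=0$ and $b_1+\cdots+b_n=d$. In that case, if $m_n=0$, then $\cl=\cl_n(1;1^{n-1})$ and $\hat D$ is a permutation of $\alpha_0$. If $m_n>0$, then $d\geq2$ and the new system transforms into $\cl_n(d-1;m_1-1,\ldots,m_n-1)$, which satisfies the hypotheses. This completes the induction.

So $\hat D$ is a root for every $\cl$ as in the lemma. It is positive because $m_s=1$. If $d=0$ it would be some $E_i-E_j$, contrary to $m_{s-1}=m_s=1$. Hence $d\geq1$ and all permutations of $\hat D$ are positive roots. Their coefficients at $\alpha_1$ and $\alpha_{s-1}$ give $b_i\geq0$ and $m_i\geq0$.
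\end{proof}

\section{Weyl cycles on $X$}

For $2\leq|I|\leq n$, let $L_I\subset X$ be the strict transform of the span of the $P_i$, $i\in I$. Let $w:X\dashrightarrow\tilde X$ be a Cremona transformation whose inverse is an isomorphism at the general point of $\tilde L_I\subset\tilde X$. We call the strict transform $Z\subset X$ of $\tilde L_I$ a \emph{Weyl cycle}, and put
$$t_Z(\cl)=\tilde d-\tilde b_I ,$$
where tildes refer to $w(\cl)$. The pair $(w,I)$ is part of the data. This is a variant of the Weyl planes of~\cite{BDPS}, which are defined by applying one $\Cr_T$ at a time.

\begin{lemma}\label{lower}
Every member of $\cl$ has multiplicity at least $t_Z(\cl)$ along $Z$.
\end{lemma}

\begin{proof}
We may assume that $Z=L_I$ and that the $P_i$, $i\in I$, are coordinate points. The equation of a member has degree at most $b_i$ in the $i$-th variable for $i\in I$. So its monomials have degree at least $d-b_I$ in the other variables.
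\end{proof}

For $|J|=n+3$, let $C_J$ be the rational normal curve through the $P_j$, $j\in J$. For $I\subset J$ and $a\geq0$ with $2\leq|I|+2a\leq n$, let $Z_{J,I,a}$ be the strict transform of the join of the $P_i$, $i\in I$, and of $a$ copies of $C_J$. For $a=0$ this means $L_I$, and no $J$ is needed. The next lemma is known (see~\cite[\S3]{BDPS}).

\begin{lemma}\label{joins}
If $J=T\cup\{j,k\}$ and $j,k\in I$, then $\Cr_T$ is an isomorphism at the general point of $Z_{J,I,a}$ and transforms it into $\tilde Z_{J,I\setminus\{j,k\},a+1}$. Hence every $Z=Z_{J,I,a}$ is a Weyl cycle, with
$$t_Z(\cl)=d-b_I-a(b_J-2d).$$
\end{lemma}

\begin{proof}
Scale the coordinates so that $p_j=(1)_i$ and $p_k=(c_i^{-1})_i$. Then $C_J$ and $\tilde C_J$ are parametrized by $(1/(c_i-z))_i$ and $(c_i/(c_i-z))_i$. A general point $y$ of the join has arbitrary coordinates for $i\in I\cap T$. Its other coordinates are $y_i=F(c_i)/(c_iG(c_i))$, with $F,G$ general polynomials of degrees $a+1$ and $a$. Expanding $G/F$ in partial fractions gives the first assertion. The second follows by induction on $a$.
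\end{proof}

\section{Diagrams of vector spaces}\label{diag}

A \emph{diagram} $A=(S,K_i,U)$ consists of finite-dimensional vector spaces and linear maps
$$S\xrightarrow{\ \pi_i\ }K_i\xrightarrow{\ \iota_i\ }U\quad(1\leq i\leq r),\qquad\text{with}\quad\sum\iota_i\pi_i\otimes p_i=0 .$$
Diagrams form an abelian category with a duality $A^\vee=(U^*,K_i^*,S^*)$. When new vectors $p_k$ are added to the list, we extend diagrams by $K_k=0$.

The \emph{rank} of $A$ is $\dim U-\dim S$. We call $A$ \emph{positive} if all its non-zero subdiagrams have positive rank. The $\iota_i$ are then injective. A positive diagram of rank one has only scalar endomorphisms, since the ranks of the kernel and the image of an endomorphism add up to one. Its \emph{type} is $(e;\mu_1,\ldots,\mu_r)$, where $e=\dim U$ and $\mu_i=\dim K_i$. Those with $e=1$ are the diagrams $A_I$ given by $S=0$, $U=\C$, $K_i=U$ for $i\in I$ and $K_i=0$ otherwise. We put $B_I=A_I^\vee$.

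Fix $T$. Put $K=\bigoplus_{j\in T'}K_j$, with its maps $\pi:S\to K$ and $\iota:K\to U$. For $i\in T$, let $\Delta_i$ act on $K$ by $p_{ji}$ on $K_j$. The relation becomes $\iota_i\pi_i+\iota\Delta_i\pi=0$ for $i\in T$. If $\pi$ and the $\iota_i$, $i\in T$, are injective, then $A$ is positive if and only if
\begin{equation}\label{crit}
\dim(S\cap K')+\dim(\ker\iota\cap K')<\dim K'
\end{equation}
for all non-zero $K'=\bigoplus_{j\in T'}K'_j\subset K$. Indeed, the least rank of a subdiagram with given $K'\neq0$ is $\dim\iota K'-\dim(S\cap K')$.

We call $A$ \emph{transformable} if $\pi$ is injective and $\iota$ is surjective. This property is preserved by extensions and by duality. For such $A$ we define a diagram $\Cr_TA$ for the vectors $\tilde p_i$. Put $\tilde S=\ker\iota$, $\tilde U=K/S$ and $\tilde K_j=K_j$ for $j\in T'$, with the obvious maps. For $i\in T$, let $\tilde K_i$ be the middle cohomology of
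$$S\xrightarrow{(\pi_i,\pi)}K_i\oplus K\xrightarrow{\iota_i+\iota\Delta_i}U ,$$
with $\tilde\pi_i(k)=[0,\Delta_i^{-1}k]$ and $\tilde\iota_i[k_i,k]=-k$.

\begin{lemma}\label{functor}
\textup{(1)} $\Cr_T$ is an exact equivalence between the categories of transformable diagrams, and it commutes with duality.

\textup{(2)} A positive diagram of rank one with $K\neq0$, for instance one with $e\geq2$, is transformable. Its transform is positive of rank one. The new type is obtained by adding $\mu_{T'}-2e+1$ to $e$ and to the $\mu_i$, $i\in T$.
\end{lemma}

\begin{proof}
(1) Each new space is the only cohomology of a complex that depends exactly on $A$. This gives exactness. Applying $\Cr_T$ twice returns $S$, $U$ and the $K_j$. For $i\in T$, a cycle of the second complex is uniquely written $([k_i,\Delta_i^{-1}k],k)$ with $\iota_ik_i+\iota k=0$, and it is a boundary exactly when $k_i=0$. Sending it to $k_i$ gives $\Cr_T\Cr_TA\cong A$. Finally, $1\oplus\Delta_i$ identifies the complex for $A^\vee$ with the dual of the complex for $A$. After a change of sign on the $\tilde K_i$, $i\in T$, this gives $\Cr_T(A^\vee)\cong(\Cr_TA)^\vee$.

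(2) The map $\pi$ is injective, as its kernel generates a subdiagram with $U=0$. The map $\iota$ is surjective by~\eqref{crit} with $K'=K$. Injectivity of $\iota_i$ gives that of $\tilde\iota_i$ for $i\in T$. Since $\Cr_T$ exchanges the subspaces $S$ and $\ker\iota$ of $K$, it preserves~\eqref{crit}. The rest is a count of dimensions.
\end{proof}

We now describe points of $X$ by morphisms $\psi=(\psi_S,\psi_i,\psi_U):A\to B$. Call $\psi$ \emph{regular} if $\ker\psi\cong A_\emptyset$ and $\coker\psi\cong B_\emptyset$. Choose $u$ spanning $\ker\psi_U$, and $\omega\in S^B$ outside the image of $\psi_S$. The relations in $A$ and $B$ show that
\begin{equation}\label{point}
\sum\iota_i\psi_i^{-1}\pi_i\omega\otimes p_i=u\otimes v(\psi)
\end{equation}
for a vector $v(\psi)\in V$, well defined up to a non-zero factor. If it is not a multiple of any $p_i$, we say that $\psi$ \emph{represents} $[v(\psi)]\in X$.

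Suppose instead that $\ker\psi\cong A_{\{l\}}$ and $\coker\psi\cong B_{\{l\}}$. Then~\eqref{point}, summed over $i\neq l$ and read modulo $p_l$, defines $v(\psi)\in V/\C p_l$. If this is non-zero, we say that $\psi$ represents the corresponding point of $E_l$.

\begin{prop}\label{oncycle}
Let $A$ and $B^\vee$ be positive diagrams of rank one and of the same type, and let $\phi:A\to B$ represent $x\in X$. Let $w$ be a composite of maps $\Cr_T$, each lowering $e$, which takes $A$ to $A_I$ with $|I|\leq n$. Then $(w,I)$ defines a Weyl cycle, and this cycle contains $x$.
\end{prop}

\begin{proof}
First, $|I|\geq2$. For the last step of $w$ starts from some $e\geq2$ and has $\mu_{T'}=e$; and if there is no step, the claim follows from~\eqref{point}. By lemma~\ref{functor}, $wB\cong B_I$ and $w$ identifies $\Hom(A,B)$ with $\Hom(A_I,B_I)=\C^I$. For general $\psi$, the morphism $w\psi$ represents a general point of $\tilde L_I$.

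\emph{Links.} Call $\psi:A\to B$ and $\psi':A'\to B'$ \emph{linked} if they are the composites arising from exact sequences
$$0\to A\to N\to B'\to0,\qquad 0\to A'\to N\to B\to0 .$$
Both have kernel $A\cap A'$ and cokernel $N/(A+A')$, so if one is regular, so is the other. In that case $K_i^N=K_i^A\oplus K_i^{A'}$, and the relation in $N$ says that $v(\psi)=-v(\psi')$ for compatible choices. If the four outer diagrams are transformable, then $\Cr_T\psi$ and $\Cr_T\psi'$ are linked.

We construct links as follows. Let $Q$ index linearly independent vectors $p_k$, and let $\psi_i$ be bijective for $i\notin Q$. Take $\omega\in S^B$ and put $k_i=\psi_i^{-1}\pi_i\omega$ for $i\notin Q$. Suppose that
$$\sum_{i\notin Q}\iota_ik_i\otimes p_i+\sum_{k\in Q}u_k\otimes p_k=0\qquad\text{with }u_k\in U^A .$$
Adjoin basis vectors $\omega^+$ to $S^A$ and $\omega_k$ to $K_k^A$ for $k\in Q$, with $\pi_i\omega^+=k_i$, $\pi_k\omega^+=\omega_k$ and $\iota_k\omega_k=u_k$. The result is an extension $N$ of $B_Q$ by $A$. By the relation in $B$, the rules $\omega^+\mapsto\omega$ and $\omega_k\mapsto\pi_k\omega$ extend $\psi$ to $N\to B$. If this map is onto with kernel isomorphic to $A_Q$, then $\psi$ is linked to a morphism $A_Q\to B_Q$.

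\emph{One step.} Let $\psi$ be any regular morphism of transformable diagrams such that $v(\psi)$ has no zero coordinate in the basis $(p_i)_{i\in T}$. Add the vector $p_k=v(\psi)$ and take $Q=\{k\}$. This links $\psi$ to a non-zero morphism $A_Q\to B_Q$. As $\Cr_T$ takes $A_Q$ to $A_Q$ and $B_Q$ to $B_Q$, we conclude that $\Cr_T\psi$ is regular and
\begin{equation}\label{onestep}
[v(\Cr_T\psi)]=[\tilde p_k]=\Cr_T[v(\psi)] .
\end{equation}

\emph{A chart at $x$.} Let $l$ be the index with $x\in E_l$, or any index if there is none. Add $n$ new general vectors, and let $Q$ consist of their indices and $l$. To $\psi'\in\Hom(A_Q,B_Q)=\C^Q$, with $\psi'_k\neq0$ for $k\neq l$, attach the point
$$\Big[p_l+\psi'_l\sum_{k\in Q\setminus\{l\}}p_k/\psi'_k\Big],$$
read as a direction at $P_l$ if $\psi'_l=0$. Up to scalars, this is a chart of $X$ near $x$.

Apply the construction to $\phi$ and $Q$, with $\omega$ as in~\eqref{point}. The map $N\to B$ is onto, and $u_k=-\xi_ku\neq0$ for $k\neq l$, where the $\xi_k$ are the coordinates of $v(\phi)$ in the basis $(p_k)_{k\in Q}$. If $x\in E_l$, the kernel at $l$ is $\ker\phi_l$. Otherwise it is spanned by $\omega_l-\phi_l^{-1}\pi_l\omega$, which $\iota_l$ sends to $-\xi_lu\neq0$. In both cases the kernel is $A_Q$, and $\phi$ is linked to a morphism whose point in the chart is $x$.

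Since $Q$ indexes a basis, the construction with the same $\omega$ applies to all $\psi$ near $\phi$ and depends regularly on $\psi$. So such a $\psi$ is linked to some $\psi'$, whose point $x'$ tends to $x$ as $\psi$ tends to $\phi$.

\emph{Conclusion.} The new indices lie in no $T$. By lemma~\ref{functor}(2), $A_Q$ and $B_Q$ therefore remain transformable at every step of $w$. Take $\psi$ general and near $\phi$. Then $w\psi'$ is linked to $w\psi$, so it is regular and represents a general point of $\tilde L_I$. Hence $\psi''\mapsto[v(w\psi'')]$ is a morphism from a neighbourhood of $x'$ in the chart to $\tilde X$. By~\eqref{onestep} it agrees with $w$ at general points.

So $w$ is a morphism near $x'$. It contracts no divisor, so its Jacobian does not vanish there, and $w$ is an isomorphism near $x'$. Thus $(w,I)$ defines a Weyl cycle $Z$ containing $x'$. Letting $\psi$ tend to $\phi$ gives $x\in Z$.
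\end{proof}

\section{Matrices of linear forms}\label{matr}

In this section $\cl$ is admissible and not a multiple pencil.

Fix vector spaces $U,U'$ of dimension $d$. A \emph{matrix for $\cl$} is a linear map $M:V\to\Hom(U,U')$ such that $K_i=\ker M(p_i)$ has dimension $m_i$ for all $i$. The multiplicity of a determinant at a point is at least the corank there, so $\det M$ is a section of $\cl$. We call $M$ \emph{prime} if $\det M$ is irreducible and has multiplicity exactly $m_i$ at each $P_i$. For a subspace $U_0\subset U$ put
$$S(U_0)=\Big\{(k_i)\in\bigoplus(K_i\cap U_0):\ \sum k_i\otimes p_i=0\Big\} .$$
The diagram $R(M)=(S(U),K_i,U)$ is positive if and only if $\dim S(U_0)<\dim U_0$ for all $U_0\neq0$. We write $K_i^t$ and $S^t$ for the same objects attached to the transpose $M^t$. We call $M$ \emph{positive} if both $R(M)$ and $R(M^t)$ are.

If $R(M)$ is positive, a subdiagram $A=(S_0,K_{0,i},U_0)$ of rank one has $S_0=S(U_0)$. To its type we attach the numbers $d'=d-e$, $b'_i=b_i-e+\mu_i$ and
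$$\kappa=(n+1)e-1-\sum\mu_i,\qquad \chi=(2e-1)d'-(e-1)\kappa-\sum\mu_ib'_i .$$
The cokernel $U'_0$ of $\bigoplus K_{0,i}\to U_0\otimes V$ has dimension $e+\kappa$. The restriction of $M$ to $U_0$ factors through the tautological map $G:V\to\Hom(U_0,U_0')$. In particular $\kappa\geq0$ if $\det M\neq0$.

\begin{lemma}\label{smooth}
Let $M$ be positive, and let $A\subset R(M)$ be zero or of rank one. Let $\Lambda_A$ be the space of linear maps $\dot M:V\to\Hom(U,U')$ with $\dot M(p_i)K_{0,i}=0$ for all $i$. Then the natural map
$$\Lambda_A\longrightarrow\bigoplus\Hom\big(K_i/K_{0,i},\coker M(p_i)\big)$$
is onto. This holds for any position of the $p_i$.
\end{lemma}

\begin{proof}
A functional vanishing on the image is given by maps $\bar N_i:U'\to K_i/K_{0,i}$ that kill $\im M(p_i)$. The annihilator of $\Lambda_A$ is $\sum\Hom(U',K_{0,i})\otimes p_i$. So there are lifts $N_i:U'\to K_i$ with $\sum N_i\otimes p_i=0$. Put $U_1=U_0+\sum\im N_i$ and $W=U'/\bigcap\ker\bar N_i$.

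The map $\omega\mapsto(N_i\omega)$ embeds $W$ in $S(U_1)/S_0$, so $\dim W\leq\dim U_1/U_0$. The map $\eta\mapsto(\eta N_i)$ embeds $(U_1/U_0)^*$ in $S^t(W^*)$. Hence $\dim W^*\leq\dim S^t(W^*)$, which forces $W=0$.
\end{proof}

With $A=0$, the lemma shows that the variety of matrices for $\cl$ is smooth of dimension $(n+1)d^2-\sum m_i^2$ at a positive matrix. It also shows that a positive matrix extends to all nearby positions of the $p_i$.

\begin{prop}\label{exist}
The positive prime matrices $M$ for $\cl$ such that every rank one subdiagram of $R(M)$ has $\chi\geq0$ form a non-empty open subset of the variety of matrices for $\cl$.
\end{prop}

\begin{proof}
The conditions are open in the pair $((p_i),M)$. For primeness this is clear. For the others, the existence of $U_0$ and $K_{0,i}\subset K_i\cap U_0$ of given dimensions, with a given lower bound for the dimension of the kernel of $\bigoplus K_{0,i}\to U_0\otimes V$, is a closed condition. So it suffices to find one such matrix for one position of the $p_i$.

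\emph{Step 1: a prime matrix.} We use the following result \cite[Theorem~1 and \S6]{CB}. Consider three conjugacy classes of diagonalizable $q\times q$ matrices, each with an ordered list $\xi_1,\xi_2,\ldots$ containing its eigenvalues. Suppose that all $3q$ eigenvalues add up to zero, and that no choice of $k$ eigenvalues from each class does, for $0<k<q$. Label a star-shaped graph by $q$ at the centre and, along the arm of each class, by the ranks of the partial products $\prod_{l\leq j}(Y-\xi_l)$ for $Y$ in the class. If this vector is a root, then there are matrices in the three classes with sum zero.

Let $T=\{1,\ldots,n+1\}$, and take $z_1,\ldots,z_s\in\C$ very general subject to
\begin{equation}\label{trace}
\sum_{j=n+2}^sm_jz_j-\sum_{i\in T}b_iz_i+d=0 .
\end{equation}
As $m_s=1$, every affine relation with integer coefficients among the $z_i$ is an integer multiple of~\eqref{trace}. We have $b_T=\sum_{j=n+2}^s m_j$, and $b_T>d$ by lemma~\ref{isroot} for $\Cr_T\cl$. By~\eqref{root}, lemma~\ref{isroot} and the quoted result, there are matrices $Y,\Pi$ of size $b_T$ such that
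\begin{itemize}
\item $\Pi$ is a projector of rank $d$;
\item $Y$ is diagonalizable with eigenvalues $z_i$ of multiplicity $b_i$, for $i\in T$;
\item $Y-\Pi$ is diagonalizable with eigenvalues $z_j$ of multiplicity $m_j$, for $n+2\leq j\leq s$.
\end{itemize}
Let $y\in V$ act by $y_i$ on the $z_i$-eigenspace of $Y$. Put $U=U'=\im\Pi$ and $M(y)=\Pi y|_U$. Put also
$$f(z)=\prod_{i\in T}(z-z_i),\qquad\gamma(z)=f(z)\Big(1+\frac1{z-z_i}\Big)_{i\in T},\qquad p_i=\gamma(z_i).$$
Writing $M(z)$ for $M(\gamma(z))=f(z)(1+\Pi(z-Y)^{-1})|_U$, we find
$$\det M(z)=f(z)^d\,\frac{\det(z-Y+\Pi)}{\det(z-Y)}=\prod_{i=1}^s(z-z_i)^{m_i} .$$
So $\det M$ has multiplicity at most $m_i$ at $P_i$. For $i\in T$ the rank of $M(p_i)$ is at most $b_i$. For $j\notin T$, the map $z_j-Y$ embeds the $z_j$-eigenspace of $Y-\Pi$ in $\ker M(p_j)$. Hence both the corank and the multiplicity at $P_i$ equal $m_i$.

Let $F$ be a factor of $\det M$ of degree $d_1$. Then $F(1,\ldots,1)\neq0$, and at infinity
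$$F(\gamma(z))=F(1,\ldots,1)f(z)^{d_1}\big(1+d_1/z+O(z^{-2})\big).$$
So the roots of $F(\gamma(z))$, which are among the $z_i$, add up to $d_1(\sum_{i\in T}z_i-1)$. This relation is an integer multiple of~\eqref{trace}, so $d$ divides $d_1$. Thus $M$ is prime.

\emph{Step 2: $M$ is positive.} The differences of the coordinates of $\gamma$ span the polynomials of degree less than $n$. So if vectors or linear maps $N_1,\ldots,N_r$ satisfy $\sum N_i\otimes p_i=0$, then $N(z)=\sum N_i/(z-z_i)$ is $O(z^{-n-1})$ at infinity. For any matrix of linear forms $G$ it follows that
\begin{equation}\label{const}
G(z)N(z)\text{ is constant if }G(p_i)N_i=0\text{ for all }i,
\end{equation}
since the product is bounded and has no poles. The same holds with the factors in the other order.

Suppose that $U_0\neq0$ and $\dim S(U_0)\geq\dim U_0$. By~\eqref{const}, $k\mapsto M(z)k(z)$ embeds $S(U_0)$ as a subspace $U''\subset U'$. For $z\notin\{z_1,\ldots,z_r\}$ we have $U''\subset M(z)U_0$, and so $U''=M(z)U_0$. Since $\gamma$ spans $V$, the matrix $M$ is block triangular. Irreducibility of $\det M$ gives $U_0=U$. But then $M(z_s)$ is onto, which is false. The same argument applies to $M^t$.

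Let $\Omega$ be the variety of positive matrices for $\cl$ at these $p_i$ with $\det M(z)\not\equiv0$. We have shown that it is not empty.

\emph{Step 3: counting subdiagrams.} Fix a type. Let $\mathcal A$ be the variety of subspaces $K_{0,i}\subset U_0\subset U$ of the given dimensions for which $\bigoplus K_{0,i}\to U_0\otimes V$ has a kernel $S_0$ of dimension $e-1$. We claim that, at a point $A$ which is a subdiagram of $R(M)$ for some $M\in\Omega$,
\begin{equation}\label{dimA}
\dim\mathcal A=ed'+\sum\mu_i(e-\mu_i)-(e-1)(e+\kappa).
\end{equation}
It suffices to show that the derivative
$$\bigoplus\Hom(K_{0,i},U_0/K_{0,i})\to\Hom(S_0,U_0'),\qquad(h_i)\mapsto\sum G(p_i)h_i\pi_i ,$$
is onto. Let $\Theta:U_0'\to S_0$ annihilate its image, and put $N_i=\iota_i\pi_i\Theta$. Then $\sum N_i\otimes p_i=0$, $N_iG(p_i)=0$ and $G(p_i)N_i=0$. By~\eqref{const}, the maps $\theta=N(z)G(z)$ and $\theta'=G(z)N(z)$ are constant. They satisfy $G(z)\theta=\theta'G(z)$.

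So $\theta$ is an endomorphism of the rank one subdiagram $(S_0,\ker G(p_i),U_0)$ of $R(M)$, and hence a scalar. The images of the $G(z)$ span $U_0'$, so $\theta'$ is the same scalar. It is zero, because $\theta'$ kills $\ker\Theta$ and $\dim U_0'>\dim S_0$. As $G(z)$ is injective for general $z$, we get $N(z)=0$ and $\Theta=0$. This proves~\eqref{dimA}.

By lemma~\ref{smooth}, the $M\in\Omega$ with $A\subset R(M)$ form a variety of dimension
$$(n+1)d^2-d\Big(\sum\mu_i-e+1\Big)-\sum m_i(m_i-\mu_i).$$
Adding~\eqref{dimA}, we see that the pairs $(M,A)$ form a variety of dimension at most $\dim\Omega+\chi$. There are finitely many types. So a general $M\in\Omega$ near the matrix of step~1 is prime and has no rank one subdiagram with $\chi<0$.
\end{proof}

We return to very general $p_i$. The next lemma plays the role of Noether's inequality.

\begin{lemma}\label{noether}
Let $M$ be prime with $R(M)$ positive. Let $A\subset R(M)$ have rank one, $e\geq2$ and $\chi\geq0$. Then $\mu_{T'}\leq2e-2$ for some $T$, so that $\Cr_T$ lowers $e$.
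\end{lemma}

\begin{proof}
Suppose that $\mu_{T'}\geq2e-1$ for all $T$. If $b'_i<0$, then $\dim(K_i\cap U_0)\geq e-b_i>\mu_i$, and we may enlarge $K_{0,i}$ by one dimension. This changes $\chi$ by $(e-1-\mu_i)-(b_i'+1)\geq0$. So we may assume that all $b'_i\geq0$. We also have $b_i'\leq d'$, $\kappa\geq0$ and
$$\sum b_i'=(r-n-1)d'+\lambda-1-\kappa .$$
Let $T$ index the $n+1$ largest $\mu_i$, and let $\tau$ be the next largest. Then $\tau\geq1$. Also $\tau\leq e-1$, because $\sum\mu_i<(n+1)e$. Now
$$\sum\mu_ib'_i\ \geq\ \tau\sum b_i'-\sum_{j\in T'}(\tau-\mu_j)d'\ \geq\ \tau(\lambda-1-\kappa)+(2e-1)d' .$$
Hence $\chi\leq-\tau(\lambda-1)-(e-1-\tau)\kappa<0$, a contradiction.
\end{proof}

\begin{lemma}\label{crmatrix}
Let $M$ be prime with $R(M)$ positive, and let $A\subset R(M)$ have rank one and $e\geq2$. For every $T$ there is a prime matrix $\tilde M$ for $\Cr_T\cl$ such that $R(\tilde M)$ is positive and contains $\Cr_TA$. The numbers $\kappa$ and $\chi$ do not change.
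\end{lemma}

\begin{proof}
Put $F=\bigoplus_{i\in T}U/K_i$, and let $y\in V$ act on the summands by its coordinates. Then $M(y)=\beta y\alpha$, where $\alpha:U\to F$ is injective and $\beta:F\to U'$ is onto. Put $\tilde U=\ker\beta$, and let $\tilde M(y):\tilde U\to F/\alpha U$ be induced by $y$. By Jacobi's identity on complementary minors, $\det\tilde M(y)$ is a non-zero multiple of $\prod_{i\in T}y_i^{b_i}\cdot\det M(y^{-1})$. This is the equation of the member of $\Cr_T\cl$ corresponding to $\det M$. That member is a prime divisor, so $\det\tilde M$ is irreducible with multiplicities exactly $\tilde m_i$.

For $j\in T'$ we have $\ker\tilde M(\tilde p_j)=p_j\alpha K_j\cong K_j$. For $i\in T$, the kernel of $\tilde M(\tilde p_i)$ contains that of $\tilde U\to U/K_i$, which has dimension at least $\tilde m_i$. So the two kernels coincide, and $\tilde M$ is a prime matrix for $\Cr_T\cl$.

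The map $\tilde\iota:K\to\tilde U$ of $R(\tilde M)$ is $k\mapsto(\iota\Delta_ik\bmod K_i)_{i\in T}$, and its kernel is $S(U)$. The space $S(\tilde U)$ consists of the $k\in K$ with $\iota k\in K_i$ for all $i\in T$, so it equals $\ker\iota$. By~\eqref{crit}, $R(\tilde M)$ is positive. With $K_0=\bigoplus_{j\in T'}K_{0,j}$ we have $S(U)\cap K_0=S_0$. So $\tilde\iota$ embeds $K_0/S_0$ in $\tilde U$, and this embeds $\Cr_TA$ in $R(\tilde M)$.

Let $c$ and $c'$ be the changes of $e$ and $d'$. Clearly $\kappa$ is unchanged. The $b_i'$ are unchanged for $i\in T$ and increase by $c'$ otherwise. Moreover $\mu_{T'}=c+2e-1$ and $b'_T=c'+2d'-\kappa$. So $\chi$ changes by
\[(2e-1)c'+2c(d'+c')-c\kappa-c\,b'_T-c'\mu_{T'}=0.\qedhere\]
\end{proof}

\section{Base locus of linear systems on $X$}\label{results}

In the following theorems the number of points is arbitrary.

\begin{theor}\label{main}
Let $\cl=\cl_n(d;m_1,\ldots,m_r)$ with $\sum m_i\leq(n+1)d-2$. Then $\cl$ is non-empty and without fixed components if and only if it has a Cremona transform in standard form. In that case
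$$\Bs(\cl)=\bigcup_{t_Z(\cl)>0}Z ,$$
where $Z$ runs over the Weyl cycles of $X$. In particular $\Bs(k\cl)=\Bs(\cl)$ for all $k\geq1$.
\end{theor}

\begin{theor}\label{stand}
Let $\cl$ be in standard form with $\sum m_i\leq(n+1)d-2$. Then $\Bs(\cl)$ is the union of
\begin{enumerate}
\item the linear cycles $L_I$ with $b_I<d$;
\item the joins $Z_{J,I,a}$ with $a\geq1$ and $b_I+a(b_J-2d)<d$.
\end{enumerate}
\end{theor}

\begin{theor}\label{three}
Let $n=3$. The Weyl curves $Z$ of $X$ are smooth and pairwise disjoint, and $t_Z=t_Z(\cl)$ equals $-\cl\cdot Z$. Let $\cl$ be non-empty and without fixed components, with $\sum m_i\leq4d-2$. Let $p$ be the blowing-up of the curves with $t_Z>0$, with exceptional divisors $E_Z$. Then $p^*\cl-\sum t_ZE_Z$ is base point free. So, counted with the multiplicities of a general member,
$$\Bs(\cl)=\sum_{t_Z>0}t_Z\,Z .$$
\end{theor}

\begin{rem}
The bound cannot be weakened. The system $\cl=\cl_n(3;3^{n-2},1^8)$ has $\lambda=1$ and consists of the cones over a pencil of plane cubics. Its base locus contains the linear space over the ninth base point. This space is not in $\Bs(2\cl)$, so it lies in no Weyl cycle with $t_Z(\cl)>0$.

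For a system without fixed components and with $\lambda=1$, theorem~\ref{main} still gives $\Bs(k\cl)$ for all $k\geq2$.
\end{rem}

\begin{rem}
Fixed components are found as in~\cite{DL1}. Given a non-empty system, remove $-m_iE_i$ whenever $m_i<0$, and apply $\Cr_T$ whenever $b_T<2d$. This ends with a system in standard form. If that system has $\lambda\geq2$, it has no fixed components, and theorem~\ref{main} gives the rest of the base locus.

For $r\leq n+3$, a non-zero system in standard form has $\lambda\geq b_{n+2}+b_{n+3}\geq2$, where $m_i=0$ for $i>r$. So all systems are covered. For $(n,r)=(5,9)$ we have
$$2\lambda=3\Big(4d-\sum_{i\leq6}m_i\Big)+\Big(\sum_{i\leq6}m_i-2\sum_{i\geq7}m_i\Big).$$
So the only standard forms left out are
\begin{gather*}
\cl_5(3k;(2k)^9),\qquad\cl_5(3k;(2k)^8,2k-1),\\
\cl_5(3k+2;(2k+2)^2,(2k+1)^7),\qquad\cl_5(3k+2;2k+3,(2k+1)^8).
\end{gather*}
The cones among them give the two standard forms left out for $(n,r)=(4,8)$. These are $\cl_4(2;2,1^7)$ and the anticanonical system $\cl_4(5;3^8)$ studied in~\cite{CCF} and~\cite{Xi}.
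\end{rem}

\begin{rem}
For $n\geq4$ we prove only the lower bound of lemma~\ref{lower} on multiplicities. Formulas for the exact multiplicities are given in~\cite{DP} and~\cite{BDPS}; we do not use them. Even for $n=3$ the base ideal need not be $\prod\mathcal I_Z^{t_Z}$. Indeed, a Cremona transform of $|H|$ has four sections, while $t_Z$ can be arbitrarily large when $r\geq8$.
\end{rem}

\begin{exa}
The system $\cl_6(7;5^9,2)$ is in standard form and has $\lambda=2$. Here $b_1=\cdots=b_9=2$ and $b_{10}=5$. We have $b_J-2d=4$ for $J=\{1,\ldots,9\}$, and $b_J-2d=7$ for every other $J$. By theorem~\ref{stand}, the base locus consists of the $84$ planes through three of $P_1,\ldots,P_9$ and of the nine cones over $C_{\{1,\ldots,9\}}$ with vertex at one of these points.
\end{exa}

\section{Proof of theorem~\ref{main}}\label{pfmain}

If $\cl$ is non-empty and has no fixed components, then all its Cremona transforms satisfy $0\leq m_i\leq d$. One of least degree is in standard form after renumbering.

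Conversely, let $\cl$ be admissible. By lemma~\ref{lower}, the formula for $\Bs(\cl)$ will follow if every base point $x$ lies on a Weyl cycle with $t_Z(\cl)>0$. We have $\Bs(k\cl)\subset\Bs(\cl)$ and $t_Z(k\cl)=kt_Z(\cl)$, and $\cl_n(1;1^{n-1})$ is admissible. So we may assume that $\cl$ is not a multiple pencil.

\begin{lemma}\label{witness}
For every $x\in\Bs(\cl)$ there are a matrix $M$ as in proposition~\ref{exist}, rank one subdiagrams $A\subset R(M)$ and $B^\vee\subset R(M^t)$ of the same type, and a morphism $\phi:A\to B$ representing $x$.
\end{lemma}

\begin{proof}
Suppose first that $x=[v]$ lies on no $E_i$. Among the matrices of proposition~\ref{exist}, choose $M$ with $M(v)$ of maximal rank. Since $x$ is a base point, there are non-zero $u\in\ker M(v)$ and $u^*\in\ker M(v)^t$. The rank at $v$ is constant near $M$, so $u^*\dot M(v)u=0$ for every tangent vector $\dot M$ to the variety of matrices for $\cl$. The tangent space is the kernel of the map in lemma~\ref{smooth} for $A=0$. Hence
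\begin{equation}\label{rel}
uu^*\otimes v=\sum N_i\otimes p_i
\end{equation}
for some $N_i:U'\to U$ with $M(p_i)N_i=0$ and $N_iM(p_i)=0$.

Suppose next that $x\in E_l$ is the direction of $v$. Then the map $K_l\to\coker M(p_l)$ induced by $M(v)$ is singular. Choose $M$ for which
$$\begin{pmatrix}M(v)&M(p_l)\\M(p_l)&0\end{pmatrix}$$
has maximal rank. This matrix and its transpose kill vectors $(u,u_1)$ and $(u^*,u_1^*)$ with $0\neq u\in K_l$ and $0\neq u^*\in K_l^t$. The same argument gives~\eqref{rel}, except that now $N_l+u_1u^*+uu_1^*$, instead of $N_l$, is killed on both sides by $M(p_l)$.

In both cases $N_i(\ker u^*)\subset K_i$ and $N_i^t(u^\perp)\subset K_i^t$ for all $i$. Put $U_0=\sum\im N_i$ and $W=U'/\bigcap\ker N_i$. By~\eqref{rel}, $u\in U_0$ and $u^*\in W^*$. Let $W_0\subset W$ be the kernel of $u^*$. The $N_i$ embed $W_0$ in $S(U_0)$, and their transposes embed $(U_0/\C u)^*$ in $S^t(W^*)$. Since $M$ is positive, $\dim W=\dim U_0$.

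Define $A=(W_0,K_i^A,U_0)$ and $B=(W,K_i^B,U_0/\C u)$, with maps induced by the $N_i$. Here $K_i^A=K_i^B=\im N_i$, except that for $x\in E_l$ we put
$$K_l^A=N_lW_0+\C u,\qquad K_l^B=W/\{\omega\in W_0:N_l\omega\in\C u\} .$$
Then $K_l^A\subset K_l$ and $(K_l^B)^*=N_l^t(u^\perp)+\C u^*\subset K_l^t$. So $A\subset R(M)$ and $B^\vee\subset R(M^t)$ are subdiagrams of rank one.

Let $\phi$ consist of the inclusion $W_0\to W$, the projection $U_0\to U_0/\C u$ and the identities of the $\im N_i$. For $x\in E_l$ put instead $\phi_l(N_l\omega+cu)=[\omega]$, where $\omega\in W_0$ and $c\in\C$. This map has kernel $\C u$ and cokernel $W/W_0$. So the types of $A$ and $B^\vee$ agree, and $\phi$ represents $x$ by~\eqref{rel}.
\end{proof}

The subdiagram $A$ of lemma~\ref{witness} has $\chi\geq0$. Repeated use of lemmas~\ref{noether} and~\ref{crmatrix} gives a composite $w$ of maps $\Cr_T$, each lowering $e$, which takes $A$ to some $A_I$. For $A_I$ we have $\kappa=n-|I|$ and $\chi=\tilde d-1-\tilde b_I$. Both numbers are non-negative. By proposition~\ref{oncycle}, $x$ lies on a Weyl cycle $Z$ with $t_Z(\cl)=\chi+1>0$. This proves the formula for $\Bs(\cl)$.

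Finally, $\cl$ contains a prime divisor by proposition~\ref{exist}. A fixed component would be this divisor, and it would be a Weyl cycle by the formula. But a Weyl cycle of codimension one has $\lambda=1$. So $\cl$ is non-empty and has no fixed components. \qed

\section{Proof of theorem~\ref{stand}}

The listed cycles lie in $\Bs(\cl)$ by lemmas~\ref{lower} and~\ref{joins}. Conversely, let $Z$ be the Weyl cycle through a base point found in section~\ref{pfmain}. Read backwards, $w$ gives a chain of types which starts with $e=1$, raises $e$ at each step, and ends with the type of $A$. We show that every step is as in lemma~\ref{joins}. It then follows that $Z$ is one of the listed cycles.

The number
$$t=(2e-1)d-\sum\mu_ib_i$$
is unchanged when the type and the system are transformed together. For the type of $A$ it therefore equals $t_Z(\cl)>0$. From now on we compute $t$ with the fixed system $\cl$. A step at $T$ that raises $e$ by $c$ lowers $t$ by $c\sigma$, where $\sigma=b_T-2d\geq0$. So $t>0$ for every type in the chain.

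Assume inductively that the current cycle is $Z_{J,I,a}$, with $e=a+1$ and $\mu=a\mathbf 1_J+\mathbf 1_I$. Put $f=b_J-2d$, so that $t=d-b_I-af$. The next step, at $T$, raises $e$ by
$$c=a(|J\setminus T|-2)+|I\setminus T|-1>0 .$$
If $|I\setminus T|=2$ and either $a=0$ or $T\subset J$, this is the step of lemma~\ref{joins}, with $J=T\cup I$, and the new type has the required form. In all other cases we prove that $b_I+af+\sigma\geq d$, which contradicts $t>0$ for the new type.

We use two inequalities. Since $\lambda\geq0$,
\begin{equation}\label{in1}
\sigma+b_G\geq(|G|-2)d\qquad\text{for }G\subset T' .
\end{equation}
Since $\cl$ is in standard form,
\begin{equation}\label{in2}
f\geq b_j+b_k\qquad\text{for distinct }j,k\in J .
\end{equation}

$\bullet$ Let $a=0$. Then $|I\setminus T|\geq3$, and we apply~\eqref{in1} to three elements of $I\setminus T$.

In the remaining cases $a\geq1$. Then $T\not\subset J$, since otherwise $c>0$ forces $|I\setminus T|=2$. So $|J\setminus T|\geq3$.

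$\bullet$ Let $a\geq2$ or $I\not\subset T$. Choose $G\subset J\setminus T$ with three elements, meeting $I$ if possible. Then $b_I+af\geq b_G$ by~\eqref{in2}, and~\eqref{in1} concludes.

$\bullet$ Let $a=1$ and $I\subset T$. Then $c>0$ gives a set $G\subset J\setminus T$ with four elements. By~\eqref{in2} and~\eqref{in1}, $f+\sigma\geq(b_G+\sigma)/2\geq d$. \qed

\section{Proof of theorem~\ref{three}}

For $n=3$, the map $\Cr_T$ flops the six disjoint edges $L_{\{i,j\}}$, $i,j\in T$, and is an isomorphism elsewhere (see~\cite[\S3]{DL1}). Let $\mathcal W$ be the set of curves of $X$ obtained from a line $L_{\{i,j\}}$ of some Cremona transform of $X$ by a sequence of maps $\Cr_T$, each an isomorphism along the current curve.

\begin{lemma}\label{disjoint}
For every $T$, a curve of $\mathcal W$ is either one of the six edges or disjoint from all of them.
\end{lemma}

\begin{proof}
First put the points on a smooth elliptic quartic, with strict transform $C$, so that $\Pic X\to\Pic C$ is injective. Then no four points are coplanar, and $C$ misses the edges. So $\Cr_T$ leads to a configuration of the same kind.

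Every $Z\in\mathcal W$ is smooth and rational, misses $C$, and has degree zero on $2H-\sum E_i$. Hence it lies on the strict transform $\Sigma$ of a quadric containing $C$. Two such curves that meet lie on the same $\Sigma$. The quadric is not a cone, for then a multiple of $Z$ would be the restriction of a non-zero class on $X$ that is trivial on $C$. So $\Sigma$ is smooth, $Z^2=-2$ on $\Sigma$ by adjunction, and the kernel of $\Pic\Sigma\to\Pic C$ has rank at most one. Two curves of $\mathcal W$ on $\Sigma$ thus have proportional classes of negative square, and they coincide.

Now fix a sequence of maps $\Cr_T$. By induction on its length, the curves that it produces form smooth proper families near the special configuration. Disjointness is an open condition. A curve that specializes to an edge has the class of that edge, and so is that edge. This gives the lemma for very general points.
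\end{proof}

By the lemma, $\Cr_T$ induces a bijection $\mathcal W\to\tilde{\mathcal W}$ that preserves disjointness. Every curve of $\mathcal W$ can be turned into an edge, so these curves are pairwise disjoint. A Cremona transformation flops finitely many of them and is an isomorphism elsewhere. Hence $\mathcal W$ is the set of Weyl curves, and $t_Z=-\cl\cdot Z$.

By theorem~\ref{main}, $p^*\cl-\sum t_ZE_Z$ has no base points outside the $E_Z$. Given $Z$ with $t_Z>0$, choose a Cremona transformation $w$ that flops it to a curve $Z^+$. Then $w(\cl)\cdot Z^+=t_Z>0$. By theorem~\ref{main} and disjointness, $Z^+$ misses $\Bs(w(\cl))$. Near $E_Z$, the blowing-up of $Z$ is also that of $Z^+$, and $p^*\cl-t_ZE_Z$ is the pull-back of $w(\cl)$. So there are no base points on $E_Z$ either. \qed

\end{document}
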